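\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,cite}
\usepackage[colorlinks,linktocpage]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathcal Z}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}

\title[On orthogonal complex structures]
{On orthogonal complex structures of Euclidean eight-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the orthogonal complex structures on $\R^8$, with no condition at infinity. This settles the first case of the higher dimensional classification problem left open by Borisov, Salamon and Viaclovsky. Besides the iterated warped products there is exactly one further family. It is built from the rulings of parallel complex paraboloids, and its members leave no proper subspace invariant. The proof rests on a theorem valid in every dimension: an orthogonal complex structure on $\R^{2n}$ extends to a holomorphic fibration of all of $\C^{2n}$ by null planes. We obtain it by a zero counting argument resembling one from the theory of octonionic slice regular functions. As applications, every complete Hermitian manifold with flat Levi-Civita connection is balanced, and every orthogonal complex structure on $\R^8$ is biholomorphic to $\C^4$. From dimension ten on there are examples which are not Stein.
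\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An \textit{orthogonal complex structure} (OCS for short) on $\R^{2n}$ is a $C^1$ field $J$ of orthogonal matrices with $J^2=-I$ whose Nijenhuis tensor vanishes. No orientation is prescribed. In dimension four these structures are closely tied to quaternionic slice regular functions \cite{GSS}, and they obey a Liouville theorem: an OCS on all of $\R^4$ is constant. This is due to Wood \cite{Wood}, and Salamon and Viaclovsky \cite{SV} extended it to allow a small singular set. In higher dimensions Baird and Wood \cite{BW} found nonconstant global examples while studying harmonic morphisms. Borisov, Salamon and Viaclovsky \cite{BSV} then proved that an OCS of finite energy on $\R^6$ is conformally equivalent to a \textit{warped product} $J_1(t)\oplus i$ on $\R^4\times\C$, where $J_1(t)$ is a constant structure on $\R^4$ depending holomorphically on $t\in\C$. They also showed that these structures are balanced and biholomorphic to $\C^3$. Periodic structures, that is, those on flat tori, were classified in dimension six by Khan, Yang and Zheng \cite{KYZ}, and are the subject of the recent preprint \cite{WYZ}.

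The classification in dimensions greater than six was left open in \cite[Sect. 1]{BSV}, even under the finite energy assumption. What is proved there in all dimensions is that an asymptotically constant OCS is constant. One is thus led to ask what the orthogonal complex structures on $\R^8$ are, and whether warping accounts for all of them. In this paper we determine them, and we find that it does not.

Some notation is needed for the statement. Let $\langle\,,\rangle$ be the Euclidean inner product of $\R^{2n}$, extended complex bilinearly to $\C^{2n}$, and write $z\cdot w=\sum z_jw_j$ for coordinate vectors. Let $\Z_n$ be the set of orthogonal $2n\times 2n$ matrices with square $-I$. It is a complex manifold, each matrix being identified with its $(-i)$-eigenspace in $\C^{2n}$. For a line $h\in\PP^{n-1}$ of $\C^n=\R^{2n}$, define $\mathcal J_h\in\Z_n$ by
\begin{equation}\label{reversal}
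\mathcal J_h=-i\ \text{ on } h,\qquad \mathcal J_h=i\ \text{ on the orthogonal complement of } h.
\end{equation}
Our main result is the following.

\begin{theorem}\label{Main}
A $C^1$ map $J:\R^8\to\Z_4$ is an orthogonal complex structure if and only if, after an orthogonal change of coordinates, it has one of the following forms.
\begin{enumerate}
\item[(i)] $\R^8=\R^6\times\C$ and
\begin{equation}\label{type1}
J(x,t)=\Lambda\big(t,\langle a(t),x\rangle\big)\oplus i,
\end{equation}
where $a:\C\to\C^6\setminus\{0\}$ and $\Lambda:\C^2\to\Z_3$ are holomorphic, and $\Lambda(t,s)a(t)=-ia(t)$ for all $t,s$.

\item[(ii)] $\R^8=\C^4$ and $J(z)=\mathcal J_{h(z)}$, where in some complex affine coordinates $(q,r)\in\C^3\times\C$, not necessarily unitary,
\begin{equation}\label{type2}
h(q,r)=\big[\gamma(\lambda):2\gamma(\lambda)\cdot q\big],\qquad \lambda=r-q\cdot q.
\end{equation}
Here $\gamma:\C\to\C^3\setminus\{0\}$ is holomorphic, $\gamma\cdot\gamma=0$, and $[\gamma]:\C\to\PP^2$ is nonconstant.
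\end{enumerate}
\end{theorem}

The structures in (i) are iterated warped products. In (ii), the space $\C^4$ is sliced into the paraboloids $r-q\cdot q=\lambda$, a ruling is chosen on each of them, and the complex structure is reversed along its lines. Since $[\gamma]$ takes values in a conic, the choice amounts to one meromorphic function on $\C$.

In \cite{BSV} the finite energy assumption makes the twistor graph of $J$ algebraic, and a classification of threefolds in the six-quadric is then applied. Neither step is available here. We replace them with an extension theorem, which is phrased in terms of the following notion.

\begin{definition}\label{def-fibration}
An \textit{affine fibration} of $\C^N$ is a holomorphic map $L$ from $\C^N$ to the Grassmannian of $k$-dimensional linear subspaces such that
$$L(p+v)=L(p),\qquad \forall\,p\in\C^N,\ v\in L(p).$$
The affine subspaces $p+L(p)$ are its \textit{leaves}; they partition $\C^N$. We speak of a \textit{line fibration} if $k=1$. We speak of a \textit{null fibration} if $N=2n$, $k=n$ and $\langle\,,\rangle$ vanishes on every $L(p)$.
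\end{definition}

\begin{theorem}\label{Extension}
Restriction to $\R^{2n}$ is a bijection from the null fibrations of $\C^{2n}$ onto the orthogonal complex structures on $\R^{2n}$. Moreover, for every such structure $J$:
\begin{enumerate}
\item[(i)] there is a holomorphic submersion $\pi:\C^{2n}\to(\R^{2n},J)$, equal to the identity on $\R^{2n}$, whose fibres are the leaves;
\item[(ii)] for each $y\in\R^{2n}$, the map $x\mapsto x+J(x)y$ is a volume preserving diffeomorphism of $\R^{2n}$.
\end{enumerate}
\end{theorem}

The method shares the idea of counting zeros with X. Wang's proof of the open mapping theorem for octonionic slice regular functions \cite[Theorem 5.4 and Proposition 5.5]{Wang}. There the solutions of a non-holomorphic equation are grouped into round spheres of codimension two, and each sphere is labelled by a complex point. The argument principle, applied to the symmetrization of the function, then gives a count which cannot jump. We treat the equation $x+J(x)y=b$ in a similar way. Its solutions lie on a round sphere of codimension two, which we label by the complex point $b-iy$. The count equals one, because it does so for $y=0$. The Jacobian is the symmetrization of a complex polynomial, and the argument principle shows that this polynomial has no zeros.

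The local description of an OCS by null planes is the well-known Kerr theorem \cite{HM,BW}, and degree one counts for algebraic twistor graphs occur in \cite{SV,BSV}. The point of Theorem \ref{Extension} is that the extension is global and has no singularities, whatever $J$ does at infinity.

Recall that a Hermitian metric is \textit{balanced}, or cosymplectic, if its K\"ahler form is co-closed. For compact manifolds the first assertion below follows from a theorem of Gauduchon; see \cite[Sect. 2]{KYZ}.

\begin{corollary}\label{Balanced}
Every complete Hermitian manifold with flat Levi-Civita connection is balanced, and its local holomorphic functions are harmonic.
\end{corollary}

In dimension eight, Theorem \ref{Extension} reduces the main part of the classification to the following statement about lines.

\begin{theorem}\label{Lines}
Let $h:\C^4\to\PP^3$ be a line fibration. Then either the values of $h$ lie in a plane of $\PP^3$, or $h$ has the form $(\ref{type2})$ in suitable affine coordinates.
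\end{theorem}

Polynomial members of the family (\ref{type2}) are known in another guise. They correspond to van den Essen's example of a nilpotent Jacobian matrix with linearly independent rows \cite[Chapter 7]{Essen} and to its generalizations in \cite{CE}. Theorem \ref{Lines} assumes neither algebraicity nor any special shape of $h$.

Finally, we determine how far the properties found in \cite{BSV} persist. Call $J$ \textit{irreducible} if no linear subspace of $\R^{2n}$ other than $0$ and $\R^{2n}$ is invariant under all the matrices $J(x)$. A warped product is never irreducible.

\begin{theorem}\label{Geometry}
\begin{enumerate}
\item[(i)] The structures in Theorem $\ref{Main}$ {\rm(ii)} are irreducible, so the two cases of that theorem exclude each other. For every $n\geq4$ there is an OCS on $\R^{2n}$, with rational entries, which is irreducible and is not conformally equivalent to a warped product on $\R^{2n}$.
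\item[(ii)] For every OCS $J$ on $\R^8$, the complex manifold $(\R^8,J)$ is biholomorphic to $\C^4$.
\item[(iii)] For every $n\geq5$ there is an OCS $J$ on $\R^{2n}$, with rational entries, such that $(\R^{2n},J)$ is not Stein.
\end{enumerate}
\end{theorem}

The example in (iii) is made from a free $\C$-action on $\C^5$ due to Winkelmann \cite{Wink}.

Here is the plan of the paper. Sect. \ref{Preliminaries} collects the local theory and the standard facts that we use. In Sect. \ref{SecExtension} we prove two lemmas and deduce Theorem \ref{Extension} and Corollary \ref{Balanced}. Theorems \ref{Lines} and \ref{Main} are proved in Sect. \ref{SecMain}. Sect. \ref{SecGeometry} contains the proof of Theorem \ref{Geometry}, and ends by comparing dimension eight with the higher dimensions.

\section{Preliminaries}\label{Preliminaries}

\subsection{Orthogonal complex structures}
Put $V=\C^{2n}=\R^{2n}\otimes\C$. A \textit{null plane} is an $n$-dimensional subspace $L\subset V$ on which $\langle\,,\rangle$ vanishes; thus $L=L^\perp$. A null plane contains no nonzero real vector, and it is the $(-i)$-eigenspace of exactly one element of $\Z_n$. For a $C^1$ map $J:\R^{2n}\to\Z_n$ we denote this eigenspace of $J(x)$ by
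\begin{equation}\label{Lx}
L_x=\big\{J(x)y-iy:\ y\in\R^{2n}\big\}.
\end{equation}
The Nijenhuis tensor vanishes if and only if the distribution $L_x$ is closed under Lie brackets.

Fix $x_0\in\R^{2n}$ and take it as the origin. Choose linear coordinates $z=(z_1,\ldots,z_n)$ on $\R^{2n}$ which are unitary for $J(x_0)$. Extend $z$ and $\bar z$ complex linearly to $V$, and call the extensions $z$ and $w$. Then $\langle p,p\rangle=z\cdot w$, the real points are given by $w=\bar z$, and for $x$ near $x_0$,
\begin{equation}\label{xi}
L_x=\{z=\xi(x)w\},\qquad \xi^T=-\xi,\qquad \xi(x_0)=0.
\end{equation}
We call these \textit{coordinates centred at $x_0$}. The next lemma is the Kerr theorem (cf. \cite{HM,BW}). We include its short proof to cover structures of class $C^1$.

\begin{lemma}\label{Kerr}
Let $D_j=\partial/\partial\bar z_j+\sum_l\xi_{lj}\,\partial/\partial z_l$. Then $J$ is integrable near $x_0$ if and only if $D_j\xi=0$ for all $j$. In that case $W=z-\xi\bar z$ is a $J$-holomorphic chart near $x_0$, with $dW=dz$ at $x_0$, and $\xi$ is a holomorphic function of $W$.
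\end{lemma}

\begin{proof}
The fields $D_j$ span $L_x$, and
$$[D_j,D_k]=\sum_l\big(D_j\xi_{lk}-D_k\xi_{lj}\big)\frac{\partial}{\partial z_l}.$$
This vector has $w=0$, so it lies in $L_x$ only if it vanishes. Hence integrability means that $D_j\xi_{lk}$ is symmetric in $j,k$. It is also skew in $l,k$, and a tensor with both properties is zero.

If $D_j\xi=0$, then $D_jW_l=\xi_{lj}-\xi_{lj}=0$. Since $z$ and $\xi$ vanish at $x_0$, we have $dW=dz$ there. So $W$ is a $C^1$ chart whose differential is complex linear for $J$. In this chart $\xi$ is $C^1$ and satisfies the Cauchy--Riemann equations.
\end{proof}

In particular, for an OCS $J$ the map $x\mapsto L_x$ is holomorphic on the complex manifold $(\R^{2n},J)$.

\subsection{Holomorphic maps and affine fibrations}
We shall use the following classical facts. For the first four see \cite{Chirka,GH}; the last is a case of Grauert's Oka principle \cite{Grauert}.

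\begin{enumerate}
\item[(F1)] If $F$ is a proper holomorphic map and $R$ is an analytic set of pure dimension $k$, then $F(R)$ is analytic of dimension at most $k$. The dimension is at most $k-1$ if no fibre of $F|_R$ has an isolated point.
\item[(F2)] Let $F$ be a holomorphic map between manifolds of equal dimension. If some critical point is isolated in its fibre, then all values in some nonempty open set have at least two preimages. In particular, if $F$ is injective, it has no critical points.
\item[(F3)] The complement of a proper analytic subset of $\C^N$ is connected. It is simply connected if the subset has codimension at least two.
\item[(F4)] Lines of $\PP^3$ which meet pairwise are coplanar or concurrent. Any two algebraic surfaces in $\PP^4$ meet.
\item[(F5)] Holomorphic vector bundles over $\C^N$ are trivial.
\end{enumerate}

\begin{lemma}\label{Nilpotent}
Let $L$ be an affine fibration of $\C^{N-k}\times\C^k\ni(z,w)$. Suppose that $L(W,0)=\{z=\xi(W)w\}$ for $W$ in an open set $U$. Then for every $w\in\C^k$ the Jacobian matrix of $W\mapsto\xi(W)w$ is nilpotent on $U$.
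\end{lemma}

\begin{proof}
The leaves through distinct points of $U\times\{0\}$ are distinct, hence disjoint. So $(W,w)\mapsto(W+\xi(W)w,w)$ is injective on $U\times\C^k$. By (F2), its Jacobian $\det\big(I+\partial_W(\xi(W)w)\big)$ has no zeros. Being a polynomial in $w$, it is identically $1$. Replacing $w$ by its multiples gives the assertion.
\end{proof}

We shall often use the identity principle in the following form. If a holomorphic map defined on $\C^N$ sends a nonempty open piece of an irreducible subvariety into a closed analytic set, for instance a point, then it sends the whole subvariety into that set.

\section{Proof of Theorem \ref{Extension}}\label{SecExtension}

Let $J$ be an OCS on $\R^{2n}$ and put $M=(\R^{2n},J)$. Consider
$$X=\big\{(x,p)\in M\times V:\ p-x\in L_x\big\},\qquad \Psi:X\to V,\quad \Psi(x,p)=p.$$
In coordinates centred at a point $x_0$, the set $X$ is given by $z=W+\xi(W)w$, where $W$ is the chart of Lemma \ref{Kerr} and $p=(z,w)$. So $X$ is a complex manifold of dimension $2n$ with local coordinates $(W,w)$, and
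\begin{equation}\label{Psi-local}
\Psi(W,w)=\big(W+\xi(W)w,\ w\big).
\end{equation}
By (\ref{Lx}), $X$ is also homeomorphic to $\R^{2n}\times\R^{2n}\ni(x,y)$, and in this description
\begin{equation}\label{Psi-real}
\Psi=x+J(x)y-iy.
\end{equation}
Let $A(x,y)$ be the real Jacobian matrix of $x\mapsto J(x)y$.

\begin{lemma}\label{Delta}
There is a continuous function $\Delta:X\to\C$ with the following properties:
\begin{enumerate}
\item[(i)] its zero set is the critical set $R$ of $\Psi$;
\item[(ii)] for each $x$, the function $v\mapsto\Delta(x,x+v)$ is a holomorphic polynomial on $L_x$, equal to $1$ at $v=0$;
\item[(iii)] $\det\big(I+A(x,y)\big)=\big|\Delta\big(x,\,x+J(x)y-iy\big)\big|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use coordinates centred at $x_0$, and fix $y$. The vector $v(x)=J(x)y-iy$ lies in $L_x$, so $z(v(x))=\xi(x)\,w(v(x))$. Differentiate at $x_0$ along a real vector $e$. By (\ref{xi}) and Lemma \ref{Kerr},
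$$z\big(A(x_0,y)e\big)=\sum_k z_k(e)\,\frac{\partial\xi}{\partial W_k}(0)\,w,\qquad w=w(v(x_0)).$$
Thus $A(x_0,y)$ is complex linear for $J(x_0)$, and its complex matrix is $\partial_W(\xi(W)w)$ at $W=0$.

Define $\Delta$ to be the complex determinant of $I+A(x,y)$ on the vector space $(\R^{2n},J(x))$. It equals the determinant of $I+\frac12A(I-iJ)$ on $V$, so it is continuous. By (\ref{Psi-local}), at the points over $x_0$ it coincides with the holomorphic Jacobian of $\Psi$ in coordinates centred at $x_0$. This gives (i) and (ii). Assertion (iii) is the usual relation between real and complex determinants.
\end{proof}

\begin{lemma}\label{Degree}
The set $E=\Psi(R)$ is empty or analytic of codimension at least two in $V$, and it contains no real point. Moreover, $\Psi$ maps $X\setminus\Psi^{-1}(E)$ biholomorphically onto $V\setminus E$.
\end{lemma}

\begin{proof}
By (\ref{Psi-real}), the fibre of $\Psi$ over $b-iy$ consists of the solutions of $x+J(x)y=b$. Since $J(x)$ is orthogonal and skew, they lie on the sphere
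$$\big\{x\in\R^{2n}:\ |x-b|=|y|,\ \langle x-b,y\rangle=0\big\}.$$
Hence $\Psi$ is proper. For $y=0$ the fibre is a single point, which is not critical by Lemma \ref{Delta} (ii). So $E$ contains no real point, and $R$ is empty or a hypersurface in the connected manifold $X$. By (F1) and (F3), $E$ is analytic and $V\setminus E$ is connected. Over $V\setminus E$ the map $\Psi$ is a proper local biholomorphism, hence a finite covering. It has one sheet, as we see over the real points.

It now follows from (F2) that no point of $R$ is isolated in its $\Psi$-fibre. So every point of $R$ lies on a positive dimensional component of a fibre. Such a component is contained in $R$. Therefore no fibre of $\Psi|_R$ has an isolated point, and (F1) gives $\dim E\leq 2n-2$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{Extension}$]
By Lemma \ref{Degree} and (F3), the set $X\setminus\Psi^{-1}(E)$ is simply connected. The function $\Delta$ has no zeros on it, and therefore has a continuous logarithm there.

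Fix $x\in\R^{2n}$ and $v\in L_x$, and consider the polynomial
$$\delta(\zeta)=\Delta(x,x+\zeta v),\qquad \zeta\in\C.$$
Since $x\notin E$, the set of $\zeta$ with $x+\zeta v\in E$ is closed and discrete. So there are arbitrarily large circles $|\zeta|=\varrho$ which avoid it. On each of them $\delta$ has a continuous logarithm, whence
$$\frac1{2\pi i}\int_{|\zeta|=\varrho}\frac{\delta'(\zeta)}{\delta(\zeta)}\,d\zeta=0.$$
By the argument principle $\delta$ has no zeros in $\C$, and so $\delta\equiv1$. We conclude that
\begin{equation}\label{Delta-one}
\Delta\equiv1\quad\text{on } X.
\end{equation}

Consequently $R$ and $E$ are empty, and $\Psi:X\to V$ is biholomorphic. Let $\pi:V\to M$ be $\Psi^{-1}$ followed by the projection onto $M$. It is a holomorphic submersion whose fibre over $x$ is $x+L_x$. So $L(p):=L_{\pi(p)}$ is a null fibration which extends $J$, and (i) holds. The extension is unique, since a holomorphic map on $V$ is determined by its values on $\R^{2n}$. By (\ref{Psi-real}), the bijectivity of $\Psi$ says that $x\mapsto x+J(x)y$ is bijective for every $y$. Its Jacobian is $1$ by (\ref{Delta-one}) and Lemma \ref{Delta} (iii). This proves (ii).

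Conversely, let $L$ be a null fibration. Near any real point the matrix $\xi$ of (\ref{xi}) is a holomorphic function of $(z,w)$ which is constant along the leaves. Its restriction to $\R^{2n}$ therefore satisfies $D_j\xi=0$, and Lemma \ref{Kerr} shows that $L$ restricts to an OCS.
\end{proof}

\begin{remark}
For $v=J(x)y-iy$ and real $\zeta$, Lemma \ref{Delta} (iii) reads $\det(I+\zeta A)=\delta(\zeta)\overline{\delta(\bar\zeta)}$. The right-hand side is the symmetrization $\delta^s$ in the sense of slice regular function theory.
\end{remark}

\begin{proof}[Proof of Corollary $\ref{Balanced}$]
Both assertions are local, so we may pass to the universal cover, which is $\R^{2n}$ with an OCS $J$. By Theorem \ref{Extension} (ii), $\det(I+\tau A(x,y))=1$ for all real $\tau$. Hence
$$\operatorname{div}(Jy)=\tr A(x,y)=0$$
for every constant vector $y$. This says that the K\"ahler form is co-closed. If $\phi$ is holomorphic, then $\nabla\phi\in L_x^\perp=L_x$, and so
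$$-i\operatorname{div}\nabla\phi=\operatorname{div}(J\nabla\phi)=\tr\big(J\operatorname{Hess}\phi\big)=0,$$
because $J$ is skew.
\end{proof}

\section{Proofs of Theorems \ref{Lines} and \ref{Main}}\label{SecMain}

\subsection{Line fibrations of four-space}
In this subsection $h:\C^4\to\PP^3$ is a line fibration whose values do not lie in a plane. By the identity principle, neither do its values on any nonempty open set. We regard $\PP^3$ as the hyperplane at infinity of $\PP^4\supset\C^4$.

Near a given point we use affine coordinates $(t,x)=(t,x_1,x_2,x_3)$ such that the point lies on the hyperplane $t=0$ and its leaf does not. Then locally
$$h(0,x)=[1:H(x)],$$
and $dH$ is nilpotent by Lemma \ref{Nilpotent}. The maps $h$ and $H$ have the same rank at $(0,x)$, and the same local image. When we \textit{shrink} a neighbourhood, we allow ourselves to move its centre within $t=0$, and we keep the local fibres of $H$ connected.

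\begin{lemma}\label{Rank}
The maximal rank of $h$ is two.
\end{lemma}

\begin{proof}
The rank is at most two because $dH$ is nilpotent, and $h$ is not constant. Suppose that the maximal rank is one. Then locally $H=g(u)$, where $u$ is a submersion onto a disc and $g$ is an embedding. The condition $\tr dH=0$ reads $du(g'(u))=0$. So each level set of $u$ contains segments parallel to $g'(u)$. It follows that $h=[1:g(u)]$ on an affine plane parallel to $(1,g(u))$ and $(0,g'(u))$. The line at infinity of this plane is the tangent line of the curve $[1:g]$ at $u$.

The planes belonging to different values of $u$ are disjoint. By (F4), the tangent lines therefore meet pairwise, and so are coplanar or concurrent. In the latter case the projection of the curve from the common point has zero derivative, and the curve is a piece of a line. In both cases the curve lies in a plane, a contradiction.
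\end{proof}

We now work near a point of rank two. After a linear change of $x$, the local image of $h$ is a surface
$$Y=\big\{y=[1:u:v:\varphi(u,v)]\big\},$$
and $u,v$ become functions with independent differentials near the point.

\begin{lemma}\label{Conics}
There are holomorphic functions $c$ and $\rho$ of $(u,v)$ such that, locally on $t=0$,
\begin{gather}
x_3=\varphi_ux_1+\varphi_vx_2+c,\label{E1}\\
\tfrac12\big(\varphi_{uu}x_1^2+2\varphi_{uv}x_1x_2+\varphi_{vv}x_2^2\big)+c_ux_1+c_vx_2=\rho.\label{E2}
\end{gather}
The same equations hold locally on $\C^4$ with $x$ replaced by $x-t(u,v,\varphi)$.
\end{lemma}

\begin{proof}
Put $X_1=(1,0,\varphi_u)$ and $X_2=(0,1,\varphi_v)$, so that $dH=X_1\,du+X_2\,dv$. This matrix is nilpotent of rank two, hence a single Jordan block. Its kernel is therefore spanned by a vector $K=dH(T)$, with $T$ in the span of $X_1$ and $X_2$. Thus
$$K=k_1X_1+k_2X_2,\qquad k_1=du(T),\quad k_2=dv(T).$$
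The vector $K$ is tangent to the fibres of $(u,v)$, and it annihilates $x_3-\varphi_ux_1-\varphi_vx_2$. This gives (\ref{E1}). Differentiating (\ref{E1}), we obtain
$$dx_3-\varphi_u\,dx_1-\varphi_v\,dx_2=P\,du+Q\,dv,$$
where
$$P=\varphi_{uu}x_1+\varphi_{uv}x_2+c_u,\qquad Q=\varphi_{uv}x_1+\varphi_{vv}x_2+c_v.$$
The left-hand side vanishes on $X_1$ and $X_2$, hence on $T$. So $Pk_1+Qk_2=0$. But $Pk_1+Qk_2$ is the derivative along $K$ of the left-hand side of (\ref{E2}), which proves (\ref{E2}). The last assertion holds because $u$ and $v$ are constant on the leaves.
\end{proof}

Since $Y$ is not planar, we may shrink so that the Hessian matrix of $\varphi$ is nowhere zero. For fixed $y\in Y$, equations (\ref{E1}) and (\ref{E2}) then define a plane conic in $t=0$. Let $C_y$ be its irreducible component containing the local fibre over $y$. Let $F_y\subset\C^4$ be the cylinder over $C_y$ in the direction $y$. By the identity principle,
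\begin{equation}\label{fibres}
h\equiv y\quad\text{on } F_y.
\end{equation}
In particular, the algebraic surfaces $F_y$ are pairwise disjoint.

\begin{lemma}\label{Dichotomy}
After shrinking, $Y$ is an open piece of a cone or of a smooth quadric.
\end{lemma}

\begin{proof}
By (\ref{E1}) and (\ref{E2}), the points at infinity of $F_y$ lie on the asymptotic tangent lines $\ell_1(y)$ and $\ell_2(y)$ of $Y$ at $y$. After shrinking, these lines depend holomorphically on $y$; they coincide if the Hessian determinant vanishes identically. For $y\neq y'$ the closures of $F_y$ and $F_{y'}$ meet by (F4), and they can only meet at infinity. So some $\ell_j(y)$ meets some $\ell_k(y')$. This is an analytic condition on the connected manifold $Y\times Y$, so one pair $(j,k)$ serves for all $y,y'$.

Suppose first that the lines of one of the two families meet pairwise. They are not coplanar, since their union contains $Y$. So they pass through a common point $o$. Every tangent plane of $Y$ then contains $o$, and the projection from $o$ has rank one on $Y\setminus\{o\}$. Hence $Y$ is locally a cone with vertex $o$.

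Otherwise every $\ell_1(y)$ meets every $\ell_2(y')$. Let $S_1,S_2\subset\bigwedge^2\C^4$ be the linear spans of the Pl\"ucker images of the two families. They are orthogonal for the Pl\"ucker form, so $\dim S_1+\dim S_2\leq6$. The form does not vanish identically on either of them. If $\dim S_j\leq2$, then $\PP(S_j)$ meets the Klein quadric in at most two points, and $\ell_j$ is constant, which we have excluded. So both dimensions equal three. The plane $\PP(S_1)$ cuts the Klein quadric in a conic. This conic is smooth, since otherwise the image of $\ell_1$ would lie in one of its lines and would not span $S_1$. A smooth plane section of the Klein quadric is a ruling of a smooth quadric surface. That surface contains $Y$, because $y\in\ell_1(y)$.
\end{proof}

\begin{lemma}\label{NoQuadric}
The surface $Y$ is not contained in a smooth quadric.
\end{lemma}

\begin{proof}
Suppose that it is. Choose the coordinates so that the quadric is $tx_3=x_1x_2$, that is, $\varphi=uv$. With $\kappa=\rho+c_uc_v$, Lemma \ref{Conics} gives
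\begin{equation}\label{hyperbola}
x_3=vx_1+ux_2+c,\qquad (x_1+c_v)(x_2+c_u)=\kappa.
\end{equation}
If $\kappa\equiv0$, one of the two factors vanishes identically. The $F_y$ are then planes whose lines at infinity vary in one ruling of the quadric. Distinct lines of a ruling are skew, so two of these planes meet in $\C^4$, contrary to (\ref{fibres}). We may therefore shrink so that $\kappa$ has no zeros.

Now $C_y$ is the whole hyperbola (\ref{hyperbola}). Parametrize it by
$$x_1+c_v=\alpha\in\C^*,\qquad x_2+c_u=\beta:=\kappa/\alpha.$$
By (\ref{fibres}), the map $(u,v,\alpha)\mapsto x$ is injective on $Y\times\C^*$. By (F2), it pulls back independent covectors to independent covectors. We have
\begin{align*}
dx_3-v\,dx_1-u\,dx_2&=\beta\,du+\alpha\,dv,\\
\beta\,dx_1+\alpha\,dx_2&=(\kappa_u-\beta c_{uv}-\alpha c_{uu})\,du+(\kappa_v-\beta c_{vv}-\alpha c_{uv})\,dv.
\end{align*}
Taking the determinant of the coefficients, we find that
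$$c_{uu}\alpha^2-\kappa_u\alpha+\kappa_v\kappa\,\alpha^{-1}-c_{vv}\kappa^2\alpha^{-2}\neq0,\qquad\forall\,\alpha\in\C^*.$$
A Laurent polynomial without zeros in $\C^*$ is a monomial. So at each point of $Y$, either $c_{uu}=\kappa_u=0$ or $c_{vv}=\kappa_v=0$. One of these alternatives holds identically. Interchanging $(u,x_1)$ and $(v,x_2)$ if necessary, we may assume that
$$c=c_0(u)+vc_1(u),\qquad \kappa=\kappa(u).$$

Replace $x$ by $x-t(u,v,uv)$ in (\ref{hyperbola}). The first equation becomes
\begin{equation}\label{polar}
x_3-vx_1-ux_2+uvt=c,
\end{equation}
that is, $v(x_1-tu+c_1)=x_3-ux_2-c_0$. Using this to eliminate $v$ from the second equation, we get
$$(x_1-tu+c_1)(x_2+c_0')+(c_1'-t)(x_3-ux_2-c_0)=\kappa.$$
For fixed $u$ this defines an irreducible quadric hypersurface $\mathcal Q_u\subset\C^4$, namely
$$x_1x_2-tx_3+c_0'x_1+c_1'x_3+(c_1-uc_1')x_2+(c_0-uc_0')t=\text{const}.$$
The map $h$ sends all of $\C^4$ into the quadric surface $\PP^1\times\PP^1$, and $u$ is one of its two components. Hence $u$ extends to a holomorphic map $\C^4\to\PP^1$. It is constant on an open piece of $\mathcal Q_u$, and so on all of it. Thus the hypersurfaces $\mathcal Q_u$ are pairwise disjoint.

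If two of their equations had different linear parts, the difference would vanish on an affine hyperplane. On that hyperplane either equation still has degree two, since $x_1x_2-tx_3$ has rank four. The two hypersurfaces would then meet. Therefore $c_0'$ and $c_1'$ are constant, and $c$ is a linear combination of $1,u,v,uv$.

After a translation of $\C^4$, equation (\ref{polar}) now reads $\mathcal B(h(p),p)=0$, where $\mathcal B$ is the nondegenerate bilinear form of the quadric. By the identity principle this holds for all $p\in\C^4$. Put $p=\varepsilon m$, divide by $\varepsilon$, and let $\varepsilon\to0$. We obtain $\mathcal B(h(0),m)=0$ for every $m\in\C^4$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{Lines}$]
By Lemmas \ref{Dichotomy} and \ref{NoQuadric}, $Y$ is a piece of a cone. Choose the coordinates so that the vertex is $[0:0:1:0]$ and $\varphi=\varphi(u)$. Shrink so that $\varphi''\neq0$. Put
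\begin{equation}\label{s-sigma}
q=(t,x_1,x_3),\qquad s=x_1-tu,\qquad \sigma=x_3-t\varphi-s\varphi'.
\end{equation}
For fixed $u$, the passage from $q$ to $(t,s,\sigma)$ is linear with determinant one. Lemma \ref{Conics} gives
\begin{equation}\label{cone-eq}
\sigma=c(u,v),\qquad \tfrac12\varphi''s^2+c_us+c_v(x_2-tv)=\rho.
\end{equation}

We first show that $c_v\not\equiv0$. Otherwise each local level set $\{u=u_1\}$ is an open piece of the hyperplane
$$x_3-t\varphi(u_1)-(x_1-tu_1)\varphi'(u_1)=c(u_1).$$
On this whole hyperplane, $h$ then takes its values in the generator $u=u_1$ of the cone. Let $u\neq u_1$ be close to $u_1$. Since $\varphi''\neq0$, we have
$$\varphi(u)-\varphi(u_1)-(u-u_1)\varphi'(u_1)\neq0.$$
So a leaf with direction $[1:u:v:\varphi(u)]$ meets the hyperplane, although its direction is not on that generator. This is a contradiction.

We may thus shrink so that $c_v\neq0$, and use $(u,\sigma)$ as coordinates on $Y$, ranging over a bidisc. Then $v=v(u,\sigma)$, with $v_\sigma=1/c_v\neq0$ and $v_u=-c_u/c_v$. By (\ref{cone-eq}), the surface $F_y$ is parametrized by $(t,s)\in\C^2$ through (\ref{s-sigma}) and
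\begin{equation}\label{graph}
x_2=G:=tv+P_2s^2+P_1s+P_0,
\end{equation}
where $P_2=-\frac12\varphi''v_\sigma$, $P_1=v_u$ and $P_0=\rho v_\sigma$ are functions of $(u,\sigma)$. By (\ref{fibres}), the map $(t,s,u,\sigma)\mapsto(t,x)$ is injective on $\C^2\times Y$. Up to sign, its Jacobian is the derivative of $G$ in $u$ at fixed $q$. By (\ref{s-sigma}), this derivative is
\begin{equation*}
\begin{split}
\big(\partial_u-t\,\partial_s-\varphi''s\,\partial_\sigma\big)G
={}&-\varphi''(\partial_\sigma P_2)s^3+\big(\partial_uP_2-\varphi''\partial_\sigma P_1\big)s^2\\
&+\big(\partial_uP_1-\varphi''\partial_\sigma P_0\big)s+\partial_uP_0;
\end{split}
\end{equation*}
the terms containing $t$ cancel. By (F2) this polynomial in $s$ has no zeros. Hence
$$\partial_\sigma P_2=0,\qquad \varphi''\partial_\sigma P_1=\partial_uP_2,\qquad \varphi''\partial_\sigma P_0=\partial_uP_1.$$
So $P_2,P_1,P_0$ are polynomials in $\sigma$ of degrees at most $0,1,2$ respectively, and $v$ has degree one in $\sigma$. Consequently, for each $u$, formula (\ref{graph}) defines a polynomial $G_u(q)$ of degree two on all of $\C^3$. Its quadratic part has the form
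$$v_\sigma\,t\sigma+P_2\,s^2+b_1s\sigma+b_2\sigma^2,$$
which is nondegenerate because $v_\sigma P_2\neq0$.

By the identity principle, $h=[1:u:v(u,\sigma):\varphi(u)]$ on the whole graph $x_2=G_u(q)$. By (\ref{graph}), this graph is a union of leaves. The graphs belonging to different values of $u$ are disjoint. So for $u\neq u_0$ the polynomial $G_u-G_{u_0}$ has no zeros, and it is a nonzero constant $\lambda(u)$. Subtract from $x_2$ the affine part of $G_{u_0}$, call the result $r$, and make a linear change of $q$. The graphs then become the paraboloids
$$r-q\cdot q=\lambda(u),$$
and the numbers $\lambda(u)$ fill an open set.

On each of these paraboloids, the $q$-component of $h$ is a fixed direction $[\gamma]\in\PP^2$. Since the leaves lie in the paraboloid, we have $\gamma\cdot\gamma=0$ and $h=[\gamma:2\gamma\cdot q]$. In particular, at the points $q=0$, $r=\lambda$, the value of $h$ lies in the conic $\{[\gamma:0]:\gamma\cdot\gamma=0\}$. This holds for $\lambda$ in an open set, hence for all $\lambda\in\C$. We obtain a nonconstant holomorphic map from $\C$ to the conic, which lifts by (F5) to a holomorphic map $\gamma:\C\to\C^3\setminus\{0\}$. The two sides of (\ref{type2}) agree on an open set, and therefore everywhere.
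\end{proof}

\subsection{Null fibrations of eight-space}
We need one auxiliary result in lower dimension.

\begin{lemma}\label{Six}
Let $L$ be a nonconstant null fibration of $\C^6$. Then there is a vector $a\neq0$, unique up to a factor, such that $a\in L(p)$ for all $p$ and $L(p)$ depends only on $\langle a,p\rangle$.
\end{lemma}

\begin{proof}
In coordinates centred at the origin, write $L(W,0)=\{z=\eta(W)\times w\}$, where $\times$ is the bilinear vector product of $\C^3$. Let $N=d\eta$, and let $C_w$ be the matrix of $e\mapsto w\times e$. By Lemma \ref{Nilpotent}, $C_wN$ is nilpotent for all $w$. The vanishing of its trace shows that $N$ is symmetric. Since $\adj C_w=ww^T$, we also have
$$0=\tr\adj(C_wN)=w^T(\adj N)w,\qquad\forall\,w\in\C^3.$$
Hence $\adj N=0$, and $N$ has rank at most one. It is not identically zero, since $L$ is nonconstant.

Locally, then, $\eta=g(u)$ with $u$ a submersion and $g$ an embedding. The symmetry of $N$ means that the gradient of $u$ is parallel to $g'(u)$. So the level sets of $u$ are pieces of planes. The leaves through such a piece are parallel, and fill an open piece of an affine hyperplane of $\C^6$. The map $L$ is constant on this whole hyperplane. Hyperplanes belonging to different values of $u$ are disjoint, so they are all parallel to one subspace $a^\perp$.

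On an open set we thus have $dL|_{a^\perp}=0$ and $L(p)\subset a^\perp$. The latter means that $a\in L(p)$. Both relations extend to $\C^6$ by the identity principle. Uniqueness follows because $a^\perp$ is the kernel of $dL$ at a generic point.
\end{proof}

For $h\in\PP^{n-1}$, the $(-i)$-eigenspace of the matrix $\mathcal J_h$ in (\ref{reversal}) is
\begin{equation}\label{Nh}
\mathcal N_h=\big\{(z,w):\ z\in h,\ h\cdot w=0\big\}.
\end{equation}
If $h$ is a line fibration of $\C^n$, then $(z,w)\mapsto\mathcal N_{h(z)}$ is clearly a null fibration. So $z\mapsto\mathcal J_{h(z)}$ is an OCS, by Theorem \ref{Extension}.

\begin{proof}[Proof of Theorem $\ref{Main}$]
We first check that the listed structures are integrable. In case (i), regard $\Lambda(t,s)$ as a null plane in $\C^6$; it contains $a(t)$. Write the points of $\C^8$ as $(p',t,w_4)$, with $p'\in\C^6$ and $t=z_4$, and put $e=\partial/\partial w_4$. Then (\ref{type1}) is the restriction to $\R^8$ of
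\begin{equation}\label{type1-null}
L(p',t,w_4)=\Lambda\big(t,\langle a(t),p'\rangle\big)\oplus\C e.
\end{equation}
Translation by a vector of this null plane changes neither $t$ nor $\langle a(t),p'\rangle$. So $L$ is a null fibration. In case (ii), translation by a multiple of $(\gamma,2\gamma\cdot q)$ changes neither $\lambda$ nor $\gamma\cdot q$. So $h$ is a line fibration.

Conversely, let $J$ be an OCS on $\R^8$, and let $L$ be its null fibration. For all $p_1,p_2\in\C^8$ we have
\begin{equation}\label{meet}
L(p_1)\cap L(p_2)\neq0.
\end{equation}
Indeed, two leaves with complementary directions would meet without being equal. In coordinates centred at the origin, write $L(p)=\{z=\xi(p)w\}$ for $p$ near $0$. Then (\ref{meet}) says that $\Pf\big(\xi(p_1)-\xi(p_2)\big)=0$. Since $\xi(0)=0$, every nonzero $\xi(p)$ has rank two, and its image is a line of $\PP^3$. The Pfaffian of a skew $4\times4$ matrix is the Pl\"ucker form, so by polarization these lines meet pairwise. By (F4) there are two cases.

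\medskip
\textit{Case 1: the lines are coplanar, or $\xi\equiv0$.} As the matrices $\xi(p)$ are skew, they have a common null vector $w_0\neq0$. So $(0,w_0)\in L(p)$ for $p$ near $0$, and hence for all $p$. After a unitary change of coordinates this vector is a multiple of $e=\partial/\partial w_4$. Then $L$ does not depend on $w_4$. Since $L(p)\subset e^\perp=\{z_4=0\}$, we have
$$L(p',t,w_4)=L^t(p')\oplus\C e,$$
where $L^t$ is a null fibration of $\C^6$, holomorphic jointly in $t$ and $p'$.

We claim that there is a holomorphic map $a:\C\to\C^6\setminus\{0\}$ such that $a(t)\in L^t(p')$, and $L^t(p')$ depends only on $t$ and $\langle a(t),p'\rangle$. If every $L^t$ is constant, take for $a$ a nowhere vanishing section of the bundle $t\mapsto L^t$, which exists by (F5).

Otherwise $L^t$ is nonconstant for $t$ outside a discrete set, and Lemma \ref{Six} defines $[a(t)]\in\PP^5$ for those $t$. Fix any $t_0\in\C$, and express $L^t(p')$ in a chart of $\Z_3$ for $(p',t)$ near $(0,t_0)$. The gradient in $p'$ of each component is a multiple of $a(t)$. For some component and some fixed $p'$, this gradient is a holomorphic function of $t$ which is not identically zero. Dividing it by a power of $t-t_0$, we see that $[a]$ extends holomorphically across $t_0$. By continuity the two required properties hold for all $t$. Lifting $[a]$ by (F5) proves the claim.

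The map $(p',t)\mapsto\big(t,\langle a(t),p'\rangle\big)$ is a submersion onto $\C^2$. So $L$ has the form (\ref{type1-null}) with $\Lambda$ holomorphic, and $J$ is as in (i).

\medskip
\textit{Case 2: the lines are concurrent.} After a unitary change of coordinates, the common point is the first basis vector. Then for $p$ near $0$ the plane $L(p)$ has equations
$$z_j=\eta_jw_1\quad(j=2,3,4),\qquad z_1+\eta_2w_2+\eta_3w_3+\eta_4w_4=0.$$
Interchange $z_1$ and $w_1$; on $\R^8$ this is the reflection $z_1\mapsto\bar z_1$. Then $L(p)=\mathcal N_{h}$ with $h=[1:\eta_2:\eta_3:\eta_4]$. The planes $\mathcal N_h$ form a closed complex submanifold of $\Z_4$, isomorphic to $\PP^3$. By the identity principle,
$$L(z,w)=\mathcal N_{h(z,w)}$$
on all of $\C^8$, for a holomorphic map $h:\C^8\to\PP^3$.

Fix $z$. By (\ref{Nh}), the map $w\mapsto h(z,w)$ is constant on the affine hyperplane through $w$ with normal $h(z,w)$. Hyperplanes with different normals meet, so $h$ does not depend on $w$. By (\ref{Nh}) again, $h$ is a line fibration of $\C^4$. If its values lie in a plane $\{h\cdot w_0=0\}$, then $(0,w_0)\in L(p)$ for all $p$, and the argument of Case 1 applies. Otherwise Theorem \ref{Lines} shows that $J$ is as in (ii).
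\end{proof}

\section{Geometric properties of global orthogonal complex structures}\label{SecGeometry}

\subsection{Irreducibility}
The following criterion applies in every dimension greater than four.

\begin{lemma}\label{Irreducible}
Let $n\geq3$, and let $h$ be a line fibration of $\C^n$ whose values do not lie in a hyperplane of $\PP^{n-1}$. Then the OCS $z\mapsto\mathcal J_{h(z)}$ is irreducible.
\end{lemma}

\begin{proof}
Represent $h$ by a nowhere vanishing holomorphic column vector, also denoted by $h$. Then
$$\mathcal J_h=i\big(I-2|h|^{-2}hh^*\big)\in\mathfrak u(n).$$
Since $\mathfrak u(n)$ acts irreducibly on $\R^{2n}$, it suffices to show that these matrices span $\mathfrak u(n)$ over $\R$. Let $S$ be a Hermitian matrix with $\tr(S\mathcal J_{h(z)})=0$ for all $z$, and put $T=(\tr S)I-2S$. Then $h(z)^*Th(z)=0$ for all $z$. By polarization, $h(z')^*Th(z)=0$ for all $z,z'$. The values of $h$ span $\C^n$, so $T=0$. Taking the trace gives $(n-2)\tr S=0$, and hence $S=0$.
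\end{proof}

\begin{proof}[Proof of Theorem $\ref{Geometry}$ {\rm(i)}]
Let $h$ be given by (\ref{type2}), and use $(q,\lambda)$ as coordinates on $\C^4$. A linear relation
$$m\cdot\gamma(\lambda)+2m_4\,\gamma(\lambda)\cdot q\equiv0$$
forces $m_4=0$. It then forces $m=0$, because a line meets a smooth conic in at most two points. So Lemma \ref{Irreducible} applies.

For $n\geq4$, use coordinates $(q,r,z_5,\ldots,z_n)$ on $\C^n$, and put
$$h=\big[\gamma:2\gamma\cdot q:\lambda^3:\cdots:\lambda^{n-2}\big],\qquad \gamma=\big(1-\lambda^2,\ i(1+\lambda^2),\ 2\lambda\big),$$
where $\lambda=r-q\cdot q$ and the powers $\lambda^3,\ldots,\lambda^{n-2}$ are absent if $n=4$. This is a line fibration with linearly independent polynomial components. Hence $J=\mathcal J_h$ is irreducible and has rational entries.

Suppose that a conformal transformation of $S^{2n}=\R^{2n}\cup\{\infty\}$ carries $J$ to another OCS defined on all of $\R^{2n}$. If it moved $\infty$, then $J$ would extend to $S^{2n}$. But $S^{2n}$ has no almost complex structure for $n\geq4$ \cite{BS}. So the transformation is a similarity, and it preserves irreducibility.
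\end{proof}

\subsection{The underlying complex manifold}
We use the following consequence of Theorem \ref{Extension} (i) and (F2). If a holomorphic map from $\C^{2n}$ onto an $n$-dimensional complex manifold has the leaves as its fibres, then it induces a biholomorphism from $(\R^{2n},J)$ onto that manifold.

\begin{proof}[Proof of Theorem $\ref{Geometry}$ {\rm(ii)} and {\rm(iii)}]
Let $J$ be as in Theorem \ref{Main} (i). Choose a holomorphic map $b:\C\to\C^6$ with $\langle a,b\rangle=1$; it exists because the components of $a$ are entire functions without common zeros. With $s=\langle a(t),p'\rangle$, consider the map
$$(p',t,w_4)\longmapsto\Big(t,\ s,\ \big(p'-s\,b(t)\big)\bmod\Lambda(t,s)\Big).$$
It maps $\C^8$ onto the total space of the rank two bundle $a(t)^\perp/\Lambda(t,s)$ over $\C^2$. Its fibres are the leaves of (\ref{type1-null}). By (F5) this total space is $\C^4$.

Let $J$ be as in Theorem \ref{Main} (ii). Denote by $h(z)\in\C^4$ the vector whose components in the coordinates $(q,r)$ are $(\gamma,2\gamma\cdot q)$. It is nowhere zero, and constant along each line of the fibration. The map
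$$(z,w)\longmapsto\big(\lambda,\ q\bmod\C\gamma(\lambda),\ h(z)\cdot w\big)$$
has the leaves as its fibres. Its image is the product of $\C$ and the total space of the bundle $\C^3/\C\gamma(\lambda)$ over $\C$. This is again $\C^4$, and (ii) follows.

For (iii), put $\mu=z_1z_4-z_2z_3$, and take Winkelmann's vector field \cite{Wink}, extended by zeros to $\C^n$:
$$h(z)=(0,\ z_1,\ 0,\ z_3,\ 1+\mu,\ 0,\ldots,0).$$
It has no zeros, and translation by a multiple of $h(z)$ preserves $z_1$, $z_3$ and $\mu$. So $h$ defines a line fibration, and $J=\mathcal J_h$ is an OCS with rational entries. The smooth hypersurface $\{\mu=-1\}\subset\C^{2n}$ is a union of leaves. Its image under $\pi$ is therefore a closed complex submanifold $\Sigma$ of $(\R^{2n},J)$. On this hypersurface the map
$$(z,w)\longmapsto\big(z_1,\ z_3,\ z_5,\ldots,z_n,\ h(z)\cdot w\big)$$
has the leaves as its fibres, and its image is $(\C^2\setminus\{0\})\times\C^{n-3}$. So $\Sigma$ is biholomorphic to this manifold, which is not Stein by Hartogs' theorem. Closed submanifolds of Stein manifolds are Stein, and so $(\R^{2n},J)$ is not Stein.
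\end{proof}

We end by comparing dimension eight with the higher dimensions. Theorem \ref{Extension} turns the classification of global orthogonal complex structures into a purely holomorphic problem for every $n$, but we give normal forms only in dimension eight. The proof of Theorem \ref{Main} uses that (\ref{meet}) is then a single quadratic equation. For larger $n$ the problem contains a further one. If $H:\C^{n-1}\to\C^{n-1}$ is holomorphic and $x\mapsto x+tH(x)$ is an automorphism for every $t\in\C$, then the lines $t\mapsto(t,x+tH(x))$ form a line fibration of $\C^n$, and so define an OCS on $\R^{2n}$. Any list of normal forms in dimension ten or more must therefore describe all such maps $H$ in four or more variables.

\bigskip
\end{document}
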